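\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Dist}{\operatorname{Dist}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\D}{\Delta}
\newcommand{\la}{\lambda}
\newcommand{\K}{\mathbb K}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\widetilde T}
\newcommand{\h}{\mathfrak h}
\newcommand{\uu}{\mathfrak u}
\numberwithin{equation}{section}

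\title[Homomorphisms and extensions between Weyl modules]{Homomorphisms and Extensions between Weyl Modules: a Uniform Bound, and $\mathrm{GL}_3$ over a Commutative Ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the dimension of $\Ext^i$ between two Weyl modules of a connected reductive group is bounded by a constant that depends only on $i$ and the root system. This answers a question of Erdmann, Hannabuss and Parker. For $\GL_3$ we determine, in closed form, all homomorphisms between Weyl modules over an arbitrary commutative ring, and we find the order of every integral $\Ext^1$ group. We also show that $\GL_4$ has homomorphism spaces of dimension at least two in every positive characteristic.
\end{abstract}
\maketitle

\section{Introduction}\label{sec1}

Let $G$ be a split connected reductive group over a field $\K$ of characteristic $p>0$, and let $\D(\la)$ denote the Weyl module with highest weight $\la$. The spaces $\Ext^i_G(\D(\la),\D(\mu))$ have been computed in few cases, even when $i=0$. One may therefore ask how large they can be.

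For $\GL_n$, the classical constructions of homomorphisms are those of Carter and Lusztig \cite{CL} and Carter and Payne \cite{CPay}. Dodge \cite{Do} and Lyle \cite{Ly} showed that the dimensions of the $\Hom$-spaces are unbounded when $n$ grows. Erdmann, Hannabuss and Parker \cite{EHP} showed that the dimensions of the $\Ext^i$ groups for $\mathrm{SL}_2$ are unbounded when $i$ grows. They asked whether, for a general $G$ and fixed $i$, there is a bound independent of $\la$ and $\mu$. For $\GL_2$ such a bound is proved by Baier, Lamzin and Miemietz \cite{BLM}. For $\Ext^1$ between simple modules, a bound depending only on the root system is due to Parshall and Scott \cite{PS}.

For $\GL_3$, the homomorphisms were classified by Cox and Parker \cite{CP} when $p>2$, and recently by Maliakas and Stergiopoulou \cite[Theorem 4.1]{MS} when $p=2$. Both classifications are recursive, and both show that the $\Hom$-spaces have dimension at most one. Over $\Z$, the group $\Ext^1(\D(\la),\D(\mu))$ for $\GL_3$ is known when $\mu-\la$ is a multiple of a root, by work of Akin, Buchsbaum and Flores de Chela \cite{AB,FC,BF}; see also Kulkarni \cite{Ku}.

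We extend the theorem of \cite{MS} in two directions. Our first main result (Theorem \ref{thmbound}) carries the bound on the dimension to every root system $\Phi$ and every cohomological degree:
\[
\dim_\K\Ext^i_G(\D(\la),\D(\mu))\le C(\Phi,i)\qquad\text{for all }p,\ \la,\ \mu .
\]
This answers the question of \cite{EHP}. By the results above, the dependence on $\Phi$ and on $i$ cannot be removed. We do not compute the constant, but we show that one can take $C(\Phi,0)=1$ for $\GL_n$ only when $n\le3$ (Proposition \ref{gl4}).

Our second main result (Theorem \ref{thmgl3}) replaces the recursive classifications for $\GL_3$ by a closed formula, valid over every commutative ring. It also gives the order of the integral $\Ext^1$ group for every pair of weights. Over a field it becomes an explicit test (Corollary \ref{corfield}), and for $p=2$ it shows that every nonzero homomorphism is given by a single monomial in divided powers.

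For the first result we assemble the duals of all Weyl modules into one ring and take its homology over successive Frobenius kernels. That Frobenius pushforward contracts degrees is the idea behind the finiteness theorems for Cartier modules \cite{An,BB}, and the estimate that makes our bound independent of $p$ is borrowed from the theory of holonomic $D$-modules. For the second result we use Lusztig's monomial basis \cite{Lu}. Monomials of this kind were used by Xi \cite{Xi} to describe maximal and primitive vectors for quantum groups of type $A_2$ at roots of unity.

Section \ref{sec2} contains the reductions and the geometric and algebraic tools. In Section \ref{sec3} we pass from one Frobenius kernel to the next. The main results are proved in Section \ref{sec4}, which ends with an application to Specht modules. Two technical lemmas are proved in Section \ref{sec5}.

\section{Preliminaries}\label{sec2}

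We refer to \cite{Ja} for general background. Let $B=TU$ be the Borel subgroup whose roots are the positive roots, let $U_r$ be the $r$th Frobenius kernel of $U$, and let $\uu=\operatorname{Lie}U$. We write $H_a(U_r,-)$ for $\Tor_a^{\Dist(U_r)}(\K,-)$.

\subsection{Reductions}\label{secred}
We have $\D(\la)^*=\operatorname{ind}_B^G(-\la)$. Frobenius reciprocity and Kempf's vanishing theorem \cite[I.4.5, II.4.5]{Ja} give
\begin{equation}\label{extU}
\Ext^i_G(\D(\la),\D(\mu))\cong H^i(U,\D(\mu))_\la .
\end{equation}
For $i=0$ this holds over any commutative ring. The right-hand side is then the set of \emph{maximal vectors} of weight $\la$, that is, those killed by the divided powers $E_s^{(t)}$, $t\ge1$, of the simple root vectors.

The right-hand side of \eqref{extU} commutes with field extensions, and it vanishes unless $\mu-\la$ lies in the root lattice. In order to bound it, we may therefore assume that $G$ is semisimple and simply connected and that the field is $\F=\F_p$. We do so until the end of Section \ref{sec3}. For large $r$, the Hochschild complexes of $\D(\mu)$ for $U$ and for $U_r$ agree in weight $\la$. Hence
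\begin{equation}\label{extUr}
\dim\Ext^i_G(\D(\la),\D(\mu))=\dim H_i(U_r,\D(\mu)^*)_{-\la}\qquad(r\gg0).
\end{equation}
The root system is fixed from now on, and \emph{no constant is allowed to depend on $p$}.

\subsection{The cone and its orbits}\label{seccone}
Let $\omega_1,\dots,\omega_l$ be the fundamental weights, and let $v_s\in\D(\omega_s)$ be highest weight vectors. Put
\[
V=\textstyle\bigoplus_s\D(\omega_s),\qquad n=\dim V,\qquad S=\F[V],\qquad R=\bigoplus_\mu\D(\mu)^*.
\]
The multiplication maps $\D(\mu)^*\otimes\D(\nu)^*\to\D(\mu+\nu)^*$ are surjective \cite[II.14.20]{Ja}. So $R$ is a quotient of $S$, namely the coordinate ring of the closed cone $Z=G\cdot\operatorname{span}(v_1,\dots,v_l)$. It is the reduction modulo $p$ of a $\Z$-free quotient $R_\Z$ of $S_\Z$. As coordinates on $V$ we use the dual of an integral weight basis.

Let $\mathbb G_m^l$ scale the summands of $V$, and put $\T=T\times\mathbb G_m^l$, $H=\T U$ and $\h=\operatorname{Lie}H$. Let $X$ be the character group of $\T$. We denote by $|\xi|$ the linear form on $X_\Q$ that gives the total degree of a polynomial of weight $\xi$. We fix a norm $\|\cdot\|$ on $X_\Q$ for which the roots and the weights of $V$ have norm at most $1$.

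By the Bruhat decomposition, $H$ has finitely many orbits on the geometric points of $Z$. They are represented by the points
\[
z=\textstyle\sum_{s\in I}\dot w v_s ,
\]
where $I\subseteq\{1,\dots,l\}$ and $w$ has minimal length in its coset modulo the stabilizer of $\sum_{s\in I}\omega_s$. Fix such a point $z$. Let $f_s$, $s\in I$, be the coordinate dual to $\dot wv_s$, and put
\[
f=\textstyle\prod_{s\in I}f_s,\qquad U'=U\cap \dot wU^-\dot w^{-1},\qquad U''=U\cap \dot wU\dot w^{-1}.
\]
Let $-\kappa$ be the sum of the roots of $U'$.

There is a cocharacter $\tau$ of $\T$, with $T$-component $-2w\rho^\vee$, which acts on $\D(\omega_s)_\nu$ with weight $\langle\omega_s-w^{-1}\nu,2\rho^\vee\rangle$ if $s\in I$, and with this weight plus $1$ if $s\notin I$. Put $\deg\xi=-\langle\xi,\tau\rangle$. The $f_s$ have degree $0$ and linearly independent weights, and all other coordinates have positive degree. The roots of $U'$ have negative degree, and those of $U''$ have positive degree.

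Let $Z_j$ be the union of the orbits of dimension at most $j$, and let $Z_f$ be the locus $f\ne0$ in $Z$.

\begin{lemma}\label{lemslice}
Let $O$ be the orbit of $z$, and let $j=\dim O$.
\begin{enumerate}
\item There is a closed $\T$-stable subvariety $\Sigma\subseteq Z_f$ such that the action gives an isomorphism $U'\times\Sigma\to Z_f$, and $O\cap\Sigma=\T z$.
\item We have $Z_j\cap Z_f=O$ and $\dim\h z=j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P\supseteq B$ be the parabolic subgroup attached to $\sum_{s\in I}\omega_s$. The map $G/P\to\prod_{s\in I}\mathbb P(\D(\omega_s))$ is a closed immersion \cite[II.8.5]{Ja}. We obtain a morphism from $Z_f$ to the translated big cell of $G/P$. This cell is isomorphic to the group $\dot wU_P^-\dot w^{-1}$, where $U_P^-$ is the unipotent radical of the opposite parabolic. The latter group is the product of $U'$ and its intersection with $U^-$. Projection gives a $U'\T$-equivariant morphism $Z_f\to U'$, and we let $\Sigma$ be the fibre over $1$.

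Since $U''$ fixes $z$, we have $O=U'\T z\cong U'\times\mathbb G_m^I$. This gives (1) and the equality $\dim\h z=j$. If $x\in Z_f$, then $\lim_{t\to0}\tau(t)x\in\T z$. So $O$ lies in the closure of $Hx$, and $\dim Hx\le j$ forces $Hx=O$.
\end{proof}

It follows that $Z_j$ is cut out in $Z$ by the minors of order $j+1$ of the map $\h\to V$, $\eta\mapsto\eta x$. In particular, it is the zero set of a list of integral polynomials that does not depend on $p$.

\subsection{Bounded families}\label{secbounded}
A \emph{graded module} is a finitely generated $S$-module graded by one coset of $X$ in $X_\Q$. Maps are required to preserve weights. An \emph{equivariant module} is a graded module with a $U$-action which becomes an $H$-equivariant $R$-module when the grading is shifted into $X$. We write $\Gamma_jM$ for the submodule of elements supported on $Z_j$; thus $\Gamma_{-1}M=0$. It is equivariant if $M$ is.

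\begin{definition}
The \emph{size} of a graded module $M$ is the largest norm of a weight of $\Tor_0^S(M,\F)\oplus\Tor_1^S(M,\F)$. A family of graded modules, in which $p$ may vary, is \emph{bounded} if their sizes and their minimal numbers of generators are bounded.
\end{definition}

A ball meets the cosets of $X$ in a bounded number of points. So in a bounded family the number of relations is bounded too, and so is $\dim M_\xi$ when $\|\xi\|$ is bounded. The following standard consequence of generic freeness is proved in Section \ref{sec5}.

\begin{lemma}\label{lembounded}
Kernels, images and cokernels of maps between members of bounded families form bounded families. So do extensions, the modules $\Gamma_jM$ and $M/\Gamma_jM$, and the terms of minimal free resolutions.
\end{lemma}

Let $M$ be equivariant and let $z$ be as in Section \ref{seccone}. Put
\[
M^z=(M_f)^{U'},\qquad h_M(\xi)=h^z_M(\xi)=\dim M^z_{\xi+\kappa}\quad(\xi\in X_\Q).
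\]
By Lemma \ref{lemslice}(1), $M^z$ is isomorphic to the restriction of $M_f$ to $\Sigma$, and $M_f\cong\F[U']\otimes M^z$. More generally, taking $U'$-invariants is exact on $U'$-equivariant $R_f$-modules. Hence $h_M$ is additive on short exact sequences.

\begin{lemma}\label{lemlocal}
Let $M$ run over a bounded family of equivariant modules, and let $j=\dim Hz$.
\begin{enumerate}
\item For each $D$, the numbers $h_M(\xi)$ with $\deg\xi\le D$ are bounded.
\item There is a constant $D$ such that $h_{\Gamma_jM}(\xi)=0$ whenever $\deg\xi>D$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A monomial of $S_f$ is determined by its weight and by the exponents of the coordinates of positive degree. So the weight spaces of $S_f$ of bounded degree have bounded dimension. The same then holds for $M_f\supseteq M^z$.

(2) By Lemma \ref{lembounded} we may assume $M=\Gamma_jM$. By Lemma \ref{lemslice}, $M^z$ is supported on $\T z$, so it has finite rank over $\F[f_s^{\pm1}:s\in I]$. The generating function of the ranks of its components, graded by $\deg$, is
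\[
q(t)\prod_{\alpha}(1-t^{-\deg\alpha})\Big/\prod_{y}(1-t^{\deg y}).
\]
Here $\alpha$ runs over the roots of $U'$, $y$ runs over the coordinates of positive degree, and $q(t)$ is the alternating sum of the terms $t^{\deg\zeta}$ over the weights $\zeta$ of the generators in a minimal free resolution of $M$. The generating function is a finite sum, so its largest exponent is at most $\deg\kappa$ plus the largest exponent of $q$. This is bounded by Lemma \ref{lembounded}.
\end{proof}

\subsection{Binomial congruences}\label{secbinom}
Put $\beta(x,t)=x(x+1)\cdots(x+t-1)/t!$, and let $v_p$ be the $p$-adic valuation. For $x\ge1$ and $r\ge0$ we have, by \cite[Corollary 22.5]{Jam},
\begin{equation}\label{james}
\beta(x,t)\equiv0\pmod p\ \text{ for all }1\le t\le r\quad\Longleftrightarrow\quad r<p^{v_p(x)}.
\end{equation}

\section{The recursion}\label{sec3}

\subsection{One Frobenius step}
Let $M$ be an equivariant module. Then $H_a(U_1,M)$ is a module over the $p$th powers in $R$ and over $U/U_1$. We let $r\in R$ act on it as $r^p$, identify $U/U_1$ with $U$ by the Frobenius morphism, and divide all weights by $p$. The result is a finite direct sum of equivariant modules, indexed by cosets of $X$. We write $\Psi_aM$ for any one of these summands, using the same coset throughout an exact sequence. Statements about families refer to all choices of coset.

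The functor $\Psi_0$ is right exact and does not enlarge supports. Over its subring of $p$th powers, $S$ is free on monomials of degree at most $n(p-1)$, and $H_0(U_1,M)=M/\uu M$. It follows that if $M$ is generated in weights of norm at most $c\ge n$, then so is $\Psi_0M$. It also follows that, for $c\ge n+1$,
\begin{equation}\label{size}
\operatorname{size}M\le c\quad\Longrightarrow\quad\operatorname{size}\Psi_0M\le\frac{c+n(p-1)+1}{p}\le c .
\end{equation}

The next lemma is the source of uniformity in $p$. We prove it in Section \ref{sec5}.

\begin{lemma}\label{lemfirst}
For fixed $a$ and $c$, the numbers $\dim H_a(U_1,R)_\xi$ with $|\xi|\le cp$ are bounded.
\end{lemma}

\begin{lemma}\label{lempsi}
For each $a$, the functor $\Psi_a$ takes bounded families of equivariant modules to bounded families.
\end{lemma}

\begin{proof}
We first show, by induction on $a$, that $\dim(\Psi_aM)_\xi$ is bounded when $\|\xi\|$ is bounded. Choose $c_1$ so that each $M$ is generated by the sum $E$ of its weight spaces of total degree at most $c_1$. Then $E$ is a $U$-submodule of bounded dimension and bounded weights. We have an exact sequence
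\[
0\to M_1\to R\otimes E\to M\to0 ,
\]
in which $M_1$ runs over a bounded family by Lemma \ref{lembounded}. Since $U$ is unipotent, $R\otimes E$ has a filtration by $\dim E$ shifted copies of $R$. The claim follows from Lemma \ref{lemfirst} and the exact sequence $\Psi_a(R\otimes E)\to\Psi_aM\to\Psi_{a-1}M_1$.

The modules $\Psi_aM$ are the homology of the appropriate summand $C$ of the bar complex with terms $\Dist(U_1)^{\otimes a}\otimes M$, where $S$ acts by $p$th powers and the weights are divided by $p$. The weights of $\Dist(U_1)$ have norm at most $(p-1)\dim U$. So, for fixed $a$, the module $C_a$ has a free resolution whose generators have bounded weights. Hence each hyper-Tor group $\Tor_a^S(C,\F)$ has bounded weights.

By the Koszul resolution of $\F$, this group has a filtration by subquotients of the spaces $\bigwedge^bV^*\otimes\Psi_{a-b}M$. By the first paragraph it therefore has bounded dimension. Now $C$ is quasi-isomorphic to a minimal complex of free modules, whose $a$th term is $S\otimes\Tor^S_a(C,\F)$. Its homology is bounded by Lemma \ref{lembounded}.
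\end{proof}

\begin{lemma}\label{lemineq}
Fix $z$, and let $M$ be equivariant. Then
\[
h_{\Psi_aM}(\xi)\le\sum_\gamma h_M(p\xi-\gamma),
\]
where $\gamma$ runs over a finite multiset of weights of degree at least $a$. For $a=0$ the only term is $\gamma=0$.
\end{lemma}

\begin{proof}
Put $A=\Dist(U_1)$ and $A'=\Dist(U'_1)$. Define $U_1U'\T$-modules $Y_a$ by $Y_0=\F$ and
\[
0\to Y_{a+1}\to A\otimes_{A'}Y_a\to Y_a\to0 .
\]
By the PBW theorem, $\ch Y_a=(\ch\Dist(U''_1)-1)^a$. So the weights of $Y_a$ have degree at least $a$.

The module $M_f\cong\F[U']\otimes M^z$ is free over $A'$. By the tensor identity and Shapiro's lemma,
\[
H_b\bigl(U_1,(A\otimes_{A'}Y_a)\otimes M_f\bigr)=H_b(U'_1,Y_a\otimes M_f)=0\qquad(b>0).
\]
Hence $H_*(U_1,M)_f=H_*(U_1,M_f)$ is computed by a complex with terms $H_0(U_1',Y_a\otimes M_f)$. Through the Frobenius morphism this is a complex of $U'$-equivariant $R_f$-modules. So its homology commutes with taking $U'$-invariants.

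The product of the $(p-1)$st powers of the root vectors of $U'$ is an integral of $A'$. It is fixed by $U'$ and has weight $-(p-1)\kappa$. Multiplication by it identifies the $U_1'$-coinvariants of the free module $Y_a\otimes M_f$ with its $U_1'$-invariants. Thus $(\Psi_aM)^z_{\xi+\kappa}$ is a subquotient of the weight space of $(Y_a\otimes M_f)^{U'}$ of weight $p(\xi+\kappa)-(p-1)\kappa=p\xi+\kappa$. By the tensor identity, $(Y_a\otimes M_f)^{U'}$ has character $\ch Y_a\cdot\ch M^z$. The lemma follows, with $\gamma$ running over the weights of $Y_a$.
\end{proof}

\subsection{Iteration}
Let $\xi_0\in X$. Let $M_{r,i}$ be the sum of the weight spaces of $H_i(U_r,R)$ with weights in $\xi_0+p^rX$. We make it an equivariant module as above, using $p^r$ in place of $p$. Thus $M_{0,0}=R$ and $M_{0,i}=0$ for $i>0$. The Lyndon--Hochschild--Serre spectral sequence for $U_r\subseteq U_{r+1}$ is a spectral sequence of equivariant modules
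\begin{equation}\label{lhs}
E^2_{a,b}=\Psi_aM_{r,b}\ \Longrightarrow\ M_{r+1,a+b}.
\end{equation}

Let us outline the next proof. We remove the orbits from the support of the torsion one dimension at a time. Along an orbit, each Frobenius step divides the degrees of the existing torsion by $p$ and creates a bounded amount of new torsion in bounded degrees. We show that only a bounded number of steps can contribute to a given weight.

\begin{proposition}\label{propmain}
For each $i$, the modules $M_{r,i}$, for all $p$, $\xi_0$ and $r$, form a bounded family.
\end{proposition}

\begin{proof}
We use induction on $i$. Assume the result in all degrees less than $i$, and write $M_r=M_{r,i}$.

\textit{Step 1: the edge map.} By Lemma \ref{lempsi}, the terms $E^2_{a,b}$ of \eqref{lhs} with $b<i$ are bounded, for each fixed $a,b$. Write $E^s=\mathcal Z^s/\mathcal B^s$ with $\mathcal B^s\subseteq\mathcal Z^s\subseteq E^2$. The differential induces a map
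\[
\mathcal Z^s_{a,b}\to E^2_{a-s,b+s-1}/\mathcal B^s_{a-s,b+s-1}
\]
with kernel $\mathcal Z^{s+1}_{a,b}$ and image $\mathcal B^{s+1}_{a-s,b+s-1}/\mathcal B^s_{a-s,b+s-1}$. By Lemma \ref{lembounded} and induction on $s$, the modules $\mathcal B^s_{a,b}$ are bounded for $b<i$, and the modules $\mathcal Z^s_{a,b}$ are bounded for $b+s-2<i$.

Consider the exact sequence given by the edge map,
\begin{equation}\label{edge}
0\to K_r\to\Psi_0M_r\to M_{r+1}\to L_r\to0 .
\end{equation}
The module $L_r$ is filtered by the $\mathcal Z^{a+1}_{a,i-a}/\mathcal B^\infty_{a,i-a}$ with $1\le a\le i$. So the $L_r$ form a bounded family. The module $K_r$ is filtered by quotients of the $\mathcal Z^s_{s,i+1-s}$ with $2\le s\le i+1$. So it is generated in bounded weights. Hence
\[
\operatorname{size}M_{r+1}\le\max(\operatorname{size}\Psi_0M_r,\,c_0)
\]
for a constant $c_0$. By \eqref{size}, all $M_r$ have size at most some constant $c$.

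\textit{Step 2: a gap in the degrees of $L_r$.} Fix $z$ and put $e=\deg\kappa\ge0$. The weights of $R_f$ have nonnegative degree, so $h_R(\xi)=0$ if $\deg\xi<-e$. By \eqref{lhs}, Lemma \ref{lemineq} and induction on $r$, we have $h_{M_{r,b}}(\xi)=0$ for all $b$ if $\deg\xi<-e/p^r$. Since $L_r$ is filtered by subquotients of the $\Psi_aM_{r,i-a}$ with $a\ge1$, Lemma \ref{lemineq} gives
\begin{equation}\label{gap}
h_{L_r}(\xi)=0\qquad\text{if }p^r\ge2e\text{ and }\deg\xi<1/(2p).
\end{equation}

We now prove, by descending induction on $j$, the statement
\[
(P_j)\qquad\text{the modules }M_r/\Gamma_jM_r\text{ form a bounded family.}
\]
It is trivial for $j=\dim Z$, and $(P_{-1})$ is the proposition.

\textit{Step 3: if $(P_j)$ holds and $\dim Hz=j$, then for each $D'$ the numbers $h^z_{M_r}(\xi)$ with $\deg\xi\le D'$ are bounded.} Let $N_{r+1}$ be the cokernel of $\Psi_0\Gamma_jM_r\to M_{r+1}$. By $(P_j)$ and Step 1, the modules $\Gamma_jM_r$ are generated in bounded weights, and hence so are the $\Psi_0\Gamma_jM_r$. Thus the $N_{r+1}$ have bounded size. The exact sequence
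\[
\Psi_0(M_r/\Gamma_jM_r)\to N_{r+1}\to L_r\to0
\]
and Lemma \ref{lempsi} bound their numbers of generators. So they form a bounded family.

By Lemma \ref{lemlocal}(2), there is $D\ge0$ such that $h_{\Gamma_jM_0}$ and all $h_{\Gamma_jN_r}$ vanish in degrees greater than $D$. Since $\Psi_0\Gamma_jM_r$ is supported on $Z_j$, the sequence
\[
\Psi_0\Gamma_jM_r\to\Gamma_jM_{r+1}\to\Gamma_jN_{r+1}\to0
\]
is exact. By Lemma \ref{lemineq} and induction on $r$, all $h_{\Gamma_jM_r}$ vanish in degrees greater than $D$. The definition of $N_{r+1}$ and Lemma \ref{lemineq} now give
\begin{equation}\label{stop}
h_{M_{r+1}}(\xi)\le h_{N_{r+1}}(\xi)\qquad\text{if }\deg(p\xi)>D .
\end{equation}
On the other hand, \eqref{edge} and Lemma \ref{lemineq} give, for every $\xi$,
\begin{equation}\label{go}
h_{M_{r+1}}(\xi)\le h_{M_r}(p\xi)+h_{L_r}(\xi).
\end{equation}

We may assume $D'\ge D$. Suppose $\deg\xi\le D'$, and let $s\le r$ be maximal with $\deg(p^s\xi)\le D'$. Iterating \eqref{go}, we obtain
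\[
h_{M_r}(\xi)\le h_{M_{r-s}}(p^s\xi)+\sum_{u=0}^{s-1}h_{L_{r-u-1}}(p^u\xi).
\]
Each term on the right is bounded by Lemma \ref{lemlocal}(1); for the first term we use \eqref{stop} if $s<r$, and the boundedness of $M_0$ if $s=r$. By \eqref{gap}, a nonzero term in the sum satisfies
\[
p^{r-u-1}<2e\qquad\text{or}\qquad 1/(2p)\le p^u\deg\xi\le D'.
\]
The number of such $u$ is bounded in terms of $e$ and $D'$ alone. This proves Step 3.

\textit{Step 4: if $(P_{j'})$ holds for all $j'\ge j$, then $(P_{j-1})$ holds.} Write $M=M_r$ and $\overline M=M/\Gamma_{j-1}M$. A $U$-invariant element of $\overline M$ has an image in $\overline M^{\,z}$ for each $z$. If these images vanish for all orbits of dimension at least $j$, then the element is supported on $Z_{j-1}$, and so it is zero. Hence
\[
\dim(\overline M^{\,U})_\xi\le\sum_{\dim Hz\ge j}\dim M^z_\xi .
\]
By Step 3, this is bounded when $\|\xi\|$ is bounded.

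Choose $c_1$ so that $\|\xi\|\le c$ implies $|\xi|\le c_1$. Let $E$ be the sum of the weight spaces of $\overline M$ of total degree at most $c_1$. It is a $U$-module with bounded weights, so $\dim E^U$ is bounded. Now $E$ embeds, preserving weights, in $\F[U]\otimes E^U$, and the character of $\F[U]$ does not depend on $p$. Therefore $\dim E$ is bounded.

Let $M'$ be the quotient of $M$ by the submodule generated by the spaces $(\Gamma_{j-1}M)_\xi$ with $\|\xi\|\le c$. It has size at most $c$, and $M'_\xi=\overline M_\xi$ for $\|\xi\|\le c$. So it has at most $\dim E$ generators, and the $M'$ form a bounded family. Since $\overline M=M'/\Gamma_{j-1}M'$, Lemma \ref{lembounded} gives $(P_{j-1})$.
\end{proof}

\section{Main results}\label{sec4}

\subsection{A bound for every root system}

\begin{theorem}\label{thmbound}
For each root system $\Phi$ and each $i\ge0$ there is a constant $C(\Phi,i)$ with the following property. If $G$ is a split connected reductive group with root system $\Phi$ over any field $\K$, then
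\[
\dim_\K\Ext^i_G(\D(\la),\D(\mu))\le C(\Phi,i)
\]
for all dominant weights $\la$ and $\mu$.
\end{theorem}

\begin{proof}
In characteristic zero the dimension is at most one. Otherwise we make the reductions of Section \ref{secred}. Let $\xi_0\in X$ be the weight of the subspace $(\D(\mu)^*)_{-\la}$ of $R$. By \eqref{extUr}, the required dimension is that of the weight space of $M_{r,i}$ of weight $\xi_0/p^r$, for all large $r$. We may take $r$ so large that $\|\xi_0/p^r\|\le1$. The result follows from Proposition \ref{propmain}.
\end{proof}

\subsection{A closed formula for $\GL_3$}
Now let $G=\GL_3$ over a commutative ring $\Lambda$, and let $\la\ne\mu$ be dominant weights. There are no maximal vectors of weight $\la$ in $\D(\mu)$ unless $\mu-\la=a\alpha_1+b\alpha_2$ with integers $a,b\ge0$. The graph automorphism replaces each highest weight $\nu$ by $(-\nu_3,-\nu_2,-\nu_1)$ and interchanges $a$ and $b$. So we assume $a\ge b$. Put
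\begin{gather*}
m_1=\mu_1-\mu_2,\qquad m_2=\mu_2-\mu_3,\qquad\delta=a-b,\qquad N=\min(b,m_2),\\
x_i=m_2+1-i,\qquad y_i=m_1-a+1+i,\qquad w_i=F_2^{(b-i)}F_1^{(a)}F_2^{(i)}v\qquad(0\le i\le N).
\end{gather*}
Here $v$ is the highest weight vector of $\D(\mu)$, and $F_1,F_2$ are the negative simple root vectors. Since $\la$ is dominant, $m_1\ge a$, so all $x_i$ and $y_i$ are positive. If $a=b$, then also $m_2\ge a$, so $N=a$.

\begin{theorem}\label{thmgl3}
With this notation, exactly one of the following cases applies.
\begin{enumerate}
\item Suppose $a>b$. For $0\le i\le N$, let $d_i$ be the greatest common divisor of the integers
\begin{gather*}
\beta(x_i,t)\ \ (1\le t\le i),\qquad\beta(x_i+\delta,t)\ \ (1\le t\le b-i),\qquad\beta(y_i,t)\ \ (1\le t\le\delta),\\
\tbinom{j+k}{j}\beta(y_i,\delta+j+k)\ \ (0\le j\le i,\ 0\le k\le N-i).
\end{gather*}
The $d_i$ are pairwise coprime. The maximal vectors of weight $\la$ in $\D(\mu)$ are the sums $\sum_ic_iw_i$ with $c_i\in\Lambda$ and $d_ic_i=0$. We put $d=d_0\cdots d_N$.
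\item Suppose $a=b$. Put
\[
h=m_1+m_2-a+2,\qquad L=\lcm_ix_i,\qquad D=\lcm_{i<j}\gcd(x_i,x_j),\qquad d=h/\gcd(h,D).
\]
The maximal vectors of weight $\la$ in $\D(\mu)$ are the vectors $c\sum_i(-1)^i(L/x_i)w_i$ with $c\in\Lambda$ and $dc=0$.
\end{enumerate}
In both cases $\Hom_G(\D(\la),\D(\mu))\cong\{c\in\Lambda:dc=0\}$. For $\Lambda=\Z$ we have $\Ext^1_G(\D(\la),\D(\mu))\cong\Z/d$.
\end{theorem}

The order of $\Ext^1$ was found in \cite{AB} for $b=0$, and in \cite{FC,BF} for $a=b$. We include the latter case because the proof is short and also gives the generator.

\begin{proof}
\textit{Bases.} For $s\ge r$, the monomials $F_2^{(r-i)}F_1^{(s)}F_2^{(i)}$, $0\le i\le r$, form a $\Z$-basis of the corresponding weight space of $\Dist(U^-_\Z)$. The same holds with the indices $1,2$ interchanged \cite[14.5.4]{Lu}. We have
\[
F_2^{(i)}v=0\ \ \text{for }i>m_2,\qquad F_2^{(r)}F_1^{(k)}v=0\ \ \text{for }r>m_2+k .
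\]
Let $s\le m_1$. Counting semistandard tableaux, we find that $\D(\mu)_{\mu-s\alpha_1-r\alpha_2}$ has rank $\min(r,m_2)+1-\max(0,r-s)$ when this number is positive, and rank $0$ otherwise. This is the number of monomials that are not excluded by the two displayed relations, so these monomials give a basis. Explicitly, we have the bases
\begin{align*}
&F_2^{(r-u)}F_1^{(s)}F_2^{(u)}v,&&0\le u\le\min(r,m_2),&&\text{if }r\le s\le m_1,\\
&F_1^{(u)}F_2^{(b)}F_1^{(b-e-u)}v,&&0\le u\le N-e,&&\text{if }r=b,\ s=b-e,\ 1\le e\le b.
\end{align*}
In particular, the $w_i$ form a basis of $\D(\mu)_\la$.

\textit{Equations.} The commutation formula for divided powers gives
\begin{align*}
E_1^{(t)}w_i&=\beta(y_i,t)\,F_2^{(b-i)}F_1^{(a-t)}F_2^{(i)}v,\\
E_2^{(t)}w_i&=\sum_{j+k=t}\tbinom{x_i+\delta+t-1}{k}\beta(x_i,j)\,F_2^{(b-i-k)}F_1^{(a)}F_2^{(i-j)}v .
\end{align*}
For $1\le e\le b$ we also have
\[
F_2^{(b-i)}F_1^{(b-e)}F_2^{(i)}=\sum_{u=0}^{b-e}\tbinom e{i-u}F_1^{(u)}F_2^{(b)}F_1^{(b-e-u)}.
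\]
This follows by comparing coefficients in the matrix identity
\[
e^{\xi F_2}e^{\eta F_1}e^{\zeta F_2}=e^{\eta\zeta F_1/(\xi+\zeta)}\,e^{(\xi+\zeta)F_2}\,e^{\xi\eta F_1/(\xi+\zeta)} .
\]
Put $c_i=0$ for $i>N$. Then $\sum c_iw_i$ is maximal if and only if
\begin{align}
\beta(y_i,t)c_i&=0&&(1\le t\le\delta,\ 0\le i\le N),\label{e1}\\
\textstyle\sum_{j=0}^e\tbinom ej\beta(y_{u+j},\delta+e)c_{u+j}&=0&&(e\ge1,\ 0\le u\le N-e),\label{e2}\\
\textstyle\sum_{j=0}^t\tbinom{x_{u+j}+\delta+t-1}{t-j}\beta(x_{u+j},j)c_{u+j}&=0&&(t\ge1,\ 0\le u\le\min(b-t,m_2)).\label{e3}
\end{align}
Let $C$ be the abelian group with generators $c_0,\dots,c_N$ and these relations. The maximal vectors correspond to the elements of $\Hom_\Z(C,\Lambda)$.

(1) Suppose $\delta>0$. In \eqref{e3}, the coefficient of $c_i$ is $\beta(x_i+\delta,t)$ when $j=0$, is $\beta(x_i,t)$ when $j=t$, and is a multiple of $\beta(x_i,j)$ otherwise. It follows that $d_i$ is the greatest common divisor of all the coefficients of $c_i$ in \eqref{e1}--\eqref{e3}. So there is a natural surjection $C\to\bigoplus_i\Z/d_i$.

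Fix a prime $p$. We claim that at most one $c_i$ is nonzero in $C\otimes\Z_{(p)}$. Let $Q$ be the least power of $p$ that exceeds $\delta$. If $c_i\ne0$, then $Q\mid y_i$ by \eqref{e1} and \eqref{james}. Hence the indices of the nonzero generators are congruent modulo $Q$. Suppose that $i<i'$ are two of them, and let $1\le t\le\delta$. Since $t<Q\le i'-i$, the relations \eqref{e3} with $u=i$ and $u=i'-t$ are present, and they reduce to
\[
\beta(x_i+\delta,t)c_i=0,\qquad\beta(x_{i'},t)c_{i'}=0 .
\]
By \eqref{james}, $Q$ divides both $x_i+\delta$ and $x_{i'}$. So it divides their difference $\delta+i'-i$, and hence $\delta$. This is impossible, and the claim is proved.

Thus $p$ divides at most one $d_i$, and the surjection is an isomorphism at $p$. As $p$ was arbitrary, (1) follows.

(2) Suppose $\delta=0$. Then $x_i+y_i=h$, and \eqref{e3} becomes
\begin{equation}\label{e4}
\textstyle\sum_{j=0}^t\tbinom tj\beta(x_{u+j},t)c_{u+j}=0\qquad(t\ge1,\ 0\le u\le a-t).
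\end{equation}
If $g$ is a polynomial of degree at most $t$, then taking the $t$th difference of $g(x)/x$ gives
\begin{equation}\label{diff}
\sum_{j=0}^t(-1)^j\binom tj\frac{g(x_{u+j})}{x_{u+j}}=\frac{(-1)^t\,t!\,g(0)}{x_ux_{u+1}\cdots x_{u+t}} .
\end{equation}
Since $\beta(0,t)=0$, the integers $\gamma_i=(-1)^iL/x_i$ satisfy \eqref{e4}. Their greatest common divisor is $1$. So $c_i\mapsto\gamma_i$ is a surjection onto $\Z$ from the group $C'$ defined by \eqref{e4} alone.

To see that it is an isomorphism, it suffices to show that the solutions of \eqref{e4} over each $\F_p$ form a space of dimension at most one. Choose $i_0$ with $v_p(x_{i_0})$ maximal. Given a nonzero solution, let $Q$ be the largest power of $p$ that divides every $x_i$ with $c_i\ne0$. If $Q\mid x$, then $\beta(x,Q)\equiv x/Q\pmod p$. Also $p\mid\binom Qj$ for $0<j<Q$. So \eqref{e4} with $t=Q$ shows that, up to sign, $(x_i/Q)c_i$ takes the same value for all $i$ with $Q\mid x_i$. This value is nonzero by the choice of $Q$. Hence every nonzero solution has $c_{i_0}\ne0$, as required.

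We now substitute $\gamma_i$ in \eqref{e2} and apply \eqref{diff} to $g(x)=\beta(h-x,t)$. We find that $C$ is cyclic, of order the greatest common divisor of the integers
\[
n_{t,u}=\frac{L\cdot h(h+1)\cdots(h+t-1)}{x_ux_{u+1}\cdots x_{u+t}}\qquad(t\ge1,\ 0\le u\le a-t).
\]
Write $v_p(n_{t,u})=\sum_{s\ge1}\epsilon_s$, where $\epsilon_s$ is the number of factors of the numerator divisible by $p^s$, minus the corresponding number for the denominator. The denominator has at most $\lfloor t/p^s\rfloor+1$ such factors, and it has none unless $p^s\mid L$. Hence $\epsilon_s\ge0$. If $v_p(D)<s\le v_p(h)$, then at most one $x_i$ is divisible by $p^s$, and so $\epsilon_s\ge1$. Thus $v_p(n_{t,u})\ge v_p(d)$.

For equality, put $\sigma=\min(v_p(D),v_p(h))$ and $t=p^\sigma$. At least two of the $x_i$ are divisible by $t$, so we can choose $u$ with $i_0\in\{u,u+t\}$. Then $\epsilon_s=1$ for $\sigma<s\le v_p(h)$, and $\epsilon_s=0$ otherwise. This proves (2).

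In both cases $C\cong\Z/d$, which gives the formula for $\Hom$. Finally let $\Lambda=\Z$. Then $\Hom$ vanishes, and $\Ext^1$ is a torsion group because it vanishes over $\Q$. For each $k\ge1$, its $k$-torsion subgroup is isomorphic to $\Hom_G(\D(\la),\D(\mu)/k\D(\mu))\cong\Z/\gcd(d,k)$. Hence $\Ext^1\cong\Z/d$.
\end{proof}

For $i,k\ge0$, let $i\circ k$ be the largest $e$ such that $(\xi+\eta)^e\ne0$ in $\F_p[\xi,\eta]/(\xi^{i+1},\eta^{k+1})$.

\begin{corollary}\label{corfield}
Let $\Lambda$ be a field of characteristic $p>0$. Then $\Hom_G(\D(\la),\D(\mu))$ has dimension at most one.
\begin{enumerate}
\item If $a>b$, it is nonzero if and only if some $i$ with $0\le i\le N$ satisfies
\[
i<p^{v_p(x_i)},\qquad b-i<p^{v_p(x_i+\delta)},\qquad\delta+\bigl(i\circ(N-i)\bigr)<p^{v_p(y_i)}.
\]
This $i$ is unique, and $w_i$ gives a generator.
\item If $a=b$, it is nonzero if and only if $p^{v_p(h)}$ divides at most one of $x_0,\dots,x_a$.
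\end{enumerate}
If $p=2$ and the space is nonzero, then it is generated by a single $w_i$.
\end{corollary}

\begin{proof}
The sums $j+k$ with $j\le i$, $k\le N-i$ and $p\nmid\binom{j+k}j$ are precisely the integers from $0$ to $i\circ(N-i)$. So by \eqref{james} the inequalities in (1) say that $p\mid d_i$. The condition in (2) says that $v_p(h)>v_p(D)$. For the last statement, note that in a set of consecutive positive integers exactly one has maximal $2$-adic valuation.
\end{proof}

\begin{example}
Let $p=2$, let $q\ge2$ be a power of $2$, and consider the pair
\[
\la=(8q-6,4q+1,4q-5),\qquad\mu=(12q-7,4q-3,0)
\]
of \cite[Example 4.3]{MS}. Here $a=4q-1$, $b=N=4q-5$ and $\delta=4$. For $i=2$ we have $x_2=4q-4$ and $x_2+\delta=y_2=4q$, so the inequalities in Corollary \ref{corfield}(1) hold. The generator, which is a sum over $2q-2$ tableaux in \cite{MS}, is given by the monomial $F_2^{(4q-7)}F_1^{(4q-1)}F_2^{(2)}v$.
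\end{example}

\subsection{The group $\GL_4$}
The pairs of Lyle \cite{Ly} with $\dim\Hom\ge2$ have five rows. We show that four rows suffice.

\begin{proposition}\label{gl4}
Let $G=\GL_4$ over a field of characteristic $p>0$, and let
\[
\la=(p^2+3p-3,\ p^2+p-1,\ 2p-1,\ 1),\qquad\mu=(p^2+3p-2,\ p^2+2p-2,\ p,\ 0).
\]
Then $\dim\Hom_G(\D(\la),\D(\mu))\ge2$. Consequently, all $\Hom$-spaces between Weyl modules for $\GL_n$ have dimension at most one if and only if $n\le3$.
\end{proposition}

\begin{proof}
Let $u$ be a maximal vector of weight $\nu$. By \eqref{james} and the commutation formula, $F_s^{(r)}u$ is maximal if $\nu_s-\nu_{s+1}-r+1$ is divisible by a power of $p$ greater than $r$. Apply this three times to each of the vectors
\[
F_1F_2^{(p)}F_3v,\qquad F_3F_2^{(p)}F_1v .
\]
In both cases the successive integers are $p$, $p^2$ and $2p$. So both vectors are maximal, of weight $\la=\mu-\alpha_1-p\alpha_2-\alpha_3$.

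The coefficients $1,p,1$ do not exceed the respective differences $\mu_s-\mu_{s+1}$. Hence $\D(\mu)_\la$ is isomorphic to the corresponding weight space of $\Dist(U^-)$. There we have
\begin{align*}
F_1F_2^{(p)}F_3&=F_2^{(p)}F_1F_3+F_2^{(p-1)}[F_1,F_2]F_3,\\
F_3F_2^{(p)}F_1&=F_2^{(p)}F_1F_3+F_2^{(p-1)}[F_3,F_2]F_1,
\end{align*}
and these are linearly independent by the PBW theorem. The last statement follows from Corollary \ref{corfield}, since appending zero parts to $\la$ and $\mu$ does not change the $\Hom$-space.
\end{proof}

\subsection{Homomorphisms between Specht modules}
Let $S^\nu$ denote the Specht module of the symmetric group $\mathfrak S_r$ labelled by a partition $\nu$ of $r$.

\begin{corollary}
Let $n\ge2$, and let $\K$ have characteristic $p>0$. Let $\la,\mu$ be partitions of $r$ with at most $n$ parts, and suppose that $p$ is odd or that $\mu$ is $2$-regular. Then
\[
\dim_\K\Hom_{\K\mathfrak S_r}(S^\mu,S^\la)\le C(A_{n-1},0).
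\]
In particular, there is a bound independent of $r$ and $p$.
\end{corollary}

\begin{proof}
The left-hand side equals $\dim\Hom_{\GL_n}(\D(\la),\D(\mu))$. For odd $p$ this is \cite[Theorem 3.7]{CL}. For $p=2$ it follows from \cite[Theorem 1.2]{McD}, as explained in the proof of \cite[Corollary 4.4]{MS}, where the number of parts plays no role. Now apply Theorem \ref{thmbound}.
\end{proof}

\section{Proofs of Lemmas \ref{lembounded} and \ref{lemfirst}}\label{sec5}

\subsection{Proof of Lemma \ref{lembounded}}
The statements about cokernels and extensions are clear from the presentations. Those about images and resolutions follow from the statement about kernels.

A map between members of bounded families is described by two presentation matrices and a commuting pair of matrices that lifts the map. After a bounded shift of the grading into $X$, there are finitely many possibilities for the numbers and weights of the generators and relations. For each possibility, all our maps are specializations, at $\F_p$-points, of one map $\phi:\mathbf M\to\mathbf N$ of finitely generated graded modules over $A\otimes S_\Z$, where $A$ is a finitely generated $\Z$-algebra.

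By Noetherian induction, we may assume that $A$ is a domain and invert any nonzero element of it. By generic freeness \cite[Theorem 14.4]{Ei}, we may then assume that the image and cokernel of $\phi$ are free over $A$. In this case $\ker\phi$ commutes with specialization, and a presentation of it gives the required bounds.

For $\Gamma_j$ we argue in the same way. Let $g_1,\dots,g_k$ be homogeneous integral polynomials that define $Z_j$ for all $p$. Let $\overline{\mathbf M}$ be the quotient of $\mathbf M$ by the submodule of elements killed by a power of $(g_1,\dots,g_k)$. The map $(g_1,\dots,g_k):\overline{\mathbf M}\to\overline{\mathbf M}^{\oplus k}$ is injective. We may assume that its cokernel is free over $A$, so that it remains injective after specialization. Then $\overline{\mathbf M}$ specializes to $M/\Gamma_jM$. This bounds $M/\Gamma_jM$, and hence also the kernel $\Gamma_jM$. \qed

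\subsection{Proof of Lemma \ref{lemfirst}}
For a single prime the statement is clear, because the part of $R$ of total degree at most $cp$ is finite-dimensional. So we may exclude finitely many primes, and in particular $p=2$. There is then a $T$-equivariant spectral sequence with terms $S^s(\uu^*)^{(1)}\otimes H^t(\uu,M)$ converging to $H^{2s+t}(U_1,M)$; see \cite{FP} and \cite[I.9.20]{Ja}. By duality, it suffices to bound the Lie algebra homology $\dim H_t(\uu,R)_\xi$ for $|\xi|\le cp$.

Let $R'$ be $R$ with the action of $\h$ twisted by the character $-\xi$. The part of weight $\xi$ of the Chevalley--Eilenberg complex of $R'$ is the tensor product of $\bigwedge\operatorname{Lie}\T$, with zero differential, and $(\bigwedge\uu\otimes R)_\xi$. So it suffices to bound the dimension $\theta$ of the part of $H_*(\h,R')$ of total degree at most $cp$.

Write $S=\F[x_1,\dots,x_n]$ and $S^p=\F[x_1^p,\dots,x_n^p]$. Let $\h$ act on $\mathcal E=\Hom_{S^p}(S,R')$ through its action on $R'$. As an $\h$-module, $\mathcal E$ is a direct sum of $p^n$ copies of $R'$, with total degrees shifted by nonpositive integers. Hence
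\begin{equation}\label{theta}
p^n\theta\le\dim H_*(\h,\mathcal E)_{\le cp}.
\end{equation}

Each element of $\mathcal E$ can be written uniquely as $\sum_\gamma r_\gamma\partial^\gamma$, with $r_\gamma\in R$ and $0\le\gamma_k<p$. Filter $\mathcal E$ by the order of these differential operators. The associated graded module is
\[
R[y]/(y_1^p,\dots,y_n^p),\qquad\text{where }y=(y_1,\dots,y_n).
\]
An element $\eta\in\h$ raises the order by at most one, and it acts on the associated graded module as multiplication by $\sigma(\eta)=\sum_k\eta(x_k)y_k$. Let $\sigma$ be the sequence of these elements for an integral basis of $\h$. The Chevalley--Eilenberg complex of $\mathcal E$ then has a finite filtration whose associated graded complex is the Koszul complex of $\sigma$ on $R[y]/(y_1^p,\dots,y_n^p)$.

Now give every $x_k$ and $y_k$ degree $1$. The part of this Koszul complex that contributes to \eqref{theta} lies in degrees at most $c'p$, where $c'$ depends only on $c$ and the root system. The elements $y_1^p,\dots,y_n^p$ form a regular sequence on $R[y]$, and adjoining one element to a Koszul complex at most doubles the dimension of its homology up to a given degree. Therefore
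\[
p^n\theta\le2^n\dim H_*(\sigma;R[y])_{\le c'p}.
\]

The Koszul homology $H_*(\sigma;R_\Z[y])$ is a finitely generated graded module over $R_\Z[y]/(\sigma)$. By generic freeness, $H_*(\sigma;R[y])$ has, for all but finitely many $p$, the same Hilbert function as in characteristic zero. In characteristic zero, the zero set of $\sigma$ in $Z\times V^*$ is the union of the conormal bundles of the finitely many $H$-orbits, so it has dimension $n$. Hence $\dim H_*(\sigma;R[y])_{\le c'p}\le Cp^n$ for a constant $C$, and $\theta\le2^nC$. \qed

\end{document}
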